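\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CYB}{CYB}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of doubles of current algebras\\ over singular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
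\maketitle

\begin{abstract}
Let $\g$ be a finite dimensional simple Lie algebra. We classify the Drinfeld doubles of $\g\otimes R$ for all reduced complete Noetherian local algebras $R$, and the Lie bialgebra structures up to twisting when $R$ is the coordinate ring of a connected reduced affine variety. For algebras with nilpotent elements we show that recognizing a double is as hard as solving an arbitrary system of polynomial equations.

\smallskip
{\bf Mathematics Subject Classification.} 17B62, 17B37, 14H20.

{\bf Key words:} Lie bialgebras, trace extensions, curve singularities
\end{abstract}

\section{Introduction}

Throughout the paper the ground field $F$ is algebraically closed of characteristic zero, and $\g$ is a finite dimensional simple Lie algebra with Killing form $\kappa$ and Casimir tensor $\Omega$.

The classical limit of a quantum group is a Lie bialgebra $(L,\delta)$, and every Lie bialgebra arises in this way \cite{D,EK}. The first step in classifying the structures $\delta$ on a given $L$ is to find their Drinfeld doubles. For current algebras $L=\g\otimes R$ this was begun by Montaner, Stolin and Zelmanov \cite{MSZ}. They proved that $\g[[x]]$ has exactly three nontrivial doubles up to equivalence and that $\g[[x_1,\dots,x_n]]$, $n\ge2$, has none, and they deduced a classification for $\g[x]$. The case $R=F$ is due to Stolin \cite{St}.

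Abedin, Maximov, Stolin and Zelmanov \cite{AMSZ} repaired a step of \cite{MSZ} for $\sln$ and classified the structures on $\g[[x]]$ with nontrivial double. They also showed that for reduced $R$ a double has the form $\g\otimes A$, without determining which algebras $A$ occur. Quasi-bialgebra structures on $\g[[x]]$ are treated in \cite{AMS}, and simple algebras other than Lie algebras in \cite{A2}. Manin triples at the singular point of a plane cubic appear in \cite{AB}.

Our purpose is to let $R$ be singular, reducible and of any dimension. The results fall into three parts.

I. Let $R\ne F$ be a complete Noetherian local algebra which is reduced or, more generally, has no nilpotents in dimension at most one (we call such $R$ tame). Theorem \ref{main} lists all doubles of $\g\otimes R$. Up to equivalence the number of nontrivial ones is
\begin{itemize}
\item three, if $R$ is $F[[x]]$ or the node $F[[x,y]]/(xy)$;
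\item one for $\g\cong\sln$ and zero for all other $\g$, if $R$ is an elliptic $m$-fold point in the sense of Smyth \cite{Sm} (the cusp, the tacnode, three lines in a plane, and so on);
\item in all other cases, the number of smooth one-dimensional branches of $\Spec R$ that are transversal to the rest of $\Spec R$.
\end{itemize}
Thus, in contrast to \cite{MSZ}, the answer depends on $\g$. The theorem of \cite{MSZ} for $F[[x]]$ is used in the proof.

II. We then drop the restriction on nilpotents. For every complete Noetherian local $R$ we decide whether a nontrivial double exists. In positive depth, the number of doubles is finite exactly when $R$ is tame (Theorem \ref{all}). Theorem \ref{gor} classifies the doubles for Artinian Gorenstein $R$, for instance for $\g[x]/(x^n)$.

One would like a criterion as explicit as that of \cite{MSZ} for all $R$. Theorem \ref{univ} shows that the general problem is universal: already when the cube of the maximal ideal is zero, the doubles in a family of trace extensions can form an arbitrary constructible set, and recognizing them is NP-hard. This is an instance of the complement problem studied in \cite{ARZ}.

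III. Theorem \ref{global} classifies, up to twisting, the Lie bialgebra structures on $\g\otimes\cO(X)$ for every connected reduced affine variety $X$. Here $X$ may be reducible and have arbitrary singularities.

Two geometric ideas are borrowed. One is to recover a curve from the multipliers of a Lagrangian subalgebra, which is carried out for one branch in \cite{A1,AMSZ,A2}. The other is to obtain $r$-matrices and Manin triples from acyclic bundles on curves of arithmetic genus one; it goes back to Cherednik and Drinfeld, see \cite{P,BG}.

\section{Classification over complete local rings}

By a \emph{complete algebra} we mean a finite product $R$ of complete Noetherian local $F$-algebras with residue field $F$. Let $\m$ be its radical, $R^*$ the space of functionals vanishing on a power of $\m$, and $R^{(k)}=((R^*)^{\otimes k})^*$ the completed tensor power. Put
$$L=\g\otimes R,\qquad L^{(k)}=\g^{\otimes k}\otimes R^{(k)},\qquad L^*=\g\otimes R^*,$$
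where $\g$ is identified with its dual by $\kappa$.

A Lie bialgebra structure is a continuous skew-symmetric cocycle $\delta:L\to L^{(2)}$ whose dual is a Lie bracket on $L^*$. Its double is $D=L\oplus L^*$ with the usual bracket and invariant form. An \emph{isomorphism} of doubles is an isometric Lie algebra isomorphism which is the identity on $L$. Doubles are \emph{equivalent} if they become isomorphic after an automorphism of $R$ and a rescaling of the form. The double of $\delta=0$ is called \emph{trivial}.

For $h\in R$ let $h_i\in R^{(k)}$ be $h$ placed in the $i$th factor, and let $\bar h=h_1-h_2$. For $a\in\g$ let $a_i$ be $\ad a$ acting on the $i$th factor. We identify $\g\otimes\g$ with $\End\g$, so that $\Omega=1$ and $a_1$ is left multiplication by $\ad a$. We write
$$\partial r(l)=[r,l\otimes1+1\otimes l],\qquad \CYB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].$$
The first two lemmas also hold, with the same proofs, for finitely generated $R$ and ordinary tensor powers.

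\begin{lemma}\label{cocycle}
A skew-symmetric cocycle $\delta:L\to L^{(2)}$ has the form
$$\delta(ah)=\partial r_0(ah)-\gamma(h)\ad a+\gamma'(h)a^\circ,\qquad a\in\g,\ h\in R,$$
with $r_0\in L^{(2)}$ skew-symmetric and $\gamma,\gamma':R\to R^{(2)}$. The last term is present only for $\g=\sln$, $n\ge3$, where $a^\circ(b)=ab+ba-\frac2n\mathrm{tr}(ab)$. For all $h,u\in R$,
\begin{equation}\label{rel}
\bar h\gamma(u)=\bar u\gamma(h),\qquad \bar h\gamma'(u)=0.
\end{equation}
\end{lemma}

\begin{proof}
By Whitehead's lemma we can choose $r_0$ so that $\varepsilon=\delta-\partial r_0$ vanishes on $\g$. Then $\varepsilon$ is $\g$-linear. The space $\Hom_\g(\g,\End\g)$ is spanned by $a\mapsto\ad a$ and, for $\sln$ with $n\geq3$, by $a\mapsto a^\circ$. This gives the formula.

For $a,b$ in a Cartan subalgebra we have $(a_1+a_2)\varepsilon(bu)=0$, so the cocycle identity for $[ah,bu]=0$ reads $\bar h\,a_1\varepsilon(bu)=\bar u\,b_1\varepsilon(ah)$. Apply both sides to a root vector $e_\alpha$. For $\sln$, $n\ge3$, we have $a^\circ e_\alpha=\beta(a)e_\alpha$ with $\beta$ linearly independent of $\alpha$. The coefficients of $\alpha(a)\alpha(b)$ and $\alpha(a)\beta(b)$ give \eqref{rel}.
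\end{proof}

For the rest of this section $R$ has positive depth, and $f\in\m$ is a nonzerodivisor. Then $f_1,\dots,f_k$ is a regular sequence in the radical of $R^{(k)}$, so the differences $f_i-f_j$ are nonzerodivisors. Let $Q_k$ be the total ring of fractions of $R^{(k)}$. Call $\rho\in Q_2$ \emph{admissible} if $\bar h\rho\in R^{(2)}$ for all $h\in R$.

\begin{lemma}\label{rmat}
(i) The $L$-module $\g^{\otimes k}\otimes Q_k$ has no nonzero invariants.

(ii) The map $r\mapsto\partial r$ is a bijection from the skew-symmetric solutions of $\CYB(r)=0$ of the form
$$r=\rho\Omega+r_0,\qquad \rho\text{ admissible},\quad r_0\in L^{(2)},$$
to the Lie bialgebra structures on $L$.
\end{lemma}

\begin{proof}
(i) An invariant $\varphi$ satisfies $\sum_i f_i^ja_i\varphi=0$ for $a\in\g$, $0\le j<k$. The Vandermonde matrix is invertible, so $a_1\varphi=0$ for all $a$, and $\varphi=0$.

(ii) By \eqref{rel}, $\gamma'=0$ and $\gamma(h)=\bar h\rho$ with $\rho=\gamma(f)/\bar f$. Hence $\delta=\partial(\rho\Omega+r_0)$. Conversely, any $r$ of this form gives a cocycle $L\to L^{(2)}$, which is continuous because $\overline{hu}=h_1\bar u+u_2\bar h$. By Drinfeld's computation for coboundaries \cite{D}, $\partial r$ is skew-symmetric if and only if $r+r_{21}$ is invariant, and for skew-symmetric $r$ the dual bracket is Lie if and only if $\CYB(r)$ is invariant. Now apply (i).
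\end{proof}

\begin{definition}[cf.\ \cite{MSZ}]
A \emph{trace extension} of a complete algebra $R$ is a commutative associative algebra $A\supset R$ with the same unit and a functional $t:A\to F$ such that $t(R)=0$ and the form $t(ab)$ identifies $A/R$ with $R^*$.
\end{definition}

We equip $\g\otimes A$ with the form $\kappa\otimes t$. It is a double if and only if $L$ has a \emph{Lagrangian complement}, that is, an isotropic subalgebra $W$ with $\g\otimes A=L\oplus W$. Indeed, $\delta$ is then dual to the bracket of $W\cong L^*$. The trivial double corresponds to $A=R\ltimes R^*$, where $(R^*)^2=0$ and $t(h+\lambda)=\lambda(1)$.

Since $R^*$ is $f$-torsion, a trace extension satisfies $A_f=R_f$. It therefore defines an $R$-linear map
$$\theta_A:R^*=A/R\to R_f/R.$$
A bialgebra structure defines such a map too. The expansion $\bar f^{-1}=\sum_{j\ge0}f_2^jf_1^{-j-1}$ embeds $R^{(2)}[\bar f^{-1}]$ into $\varprojlim R_f\otimes R/\m^j=\Hom_F(R^*,R_f)$, and $R^{(2)}$ corresponds to $\Hom_F(R^*,R)$. So we may regard $\rho$ as a map $R^*\to R_f$ and $r$ as a map $L^*\to\g\otimes R_f$. Admissibility says that $h\rho(\lambda)-\rho(h\lambda)\in R$. Hence $\theta_\delta(\lambda)=\rho(\lambda)\bmod R$ is $R$-linear.

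\begin{proposition}\label{theta}
The doubles of $\delta$ and $\delta'$ are isomorphic if and only if $\theta_\delta=\theta_{\delta'}$. The double of $\delta$ is isomorphic to $\g\otimes A$ if and only if $\theta_\delta=\theta_A$.
\end{proposition}

\begin{proof}
In the double, for $l\in L$ and $w\in L^*$,
\begin{equation}\label{bracket}
[l,w]=\ad_l^*w-(1\otimes w)\delta(l)=\ad^*_lw+[l,r(w)]-r(\ad^*_lw).
\end{equation}
Hence $\pi(l+w)=l+r(w)$ is an $L$-linear map $D\to\g\otimes R_f$ extending the inclusion of $L$. It is the only one, because each element of $L^*$ is killed by some $\g f^j$, and no nonzero element of $\g\otimes R_f$ is. The induced map $D/L\to\g\otimes R_f/R$ is $1\otimes\theta_\delta$. For $\g\otimes A$ the role of $\pi$ is played by localization. This proves necessity.

The map $\pi$ and the projection to $L^*$ identify the $L$-module $D$ with
$$\g\otimes\{(q,\lambda)\in R_f\times R^*:\ q\bmod R=\theta_\delta(\lambda)\},$$
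and the same holds for $\g\otimes A$. So if the maps $\theta$ agree, there is an isomorphism of $L$-modules which is the identity on $L$ and on the quotient $L^*$. Use it to identify the two spaces. The difference of the two forms vanishes when one argument lies in $L$. It is thus an invariant element of $L^{(2)}$, and is zero by Lemma \ref{rmat}(i). In the same way, the difference of the two alternating forms $([a,b]\,|\,c)$ is an invariant element of $L^{(3)}$. So the brackets agree.
\end{proof}

\begin{definition}
A complete algebra $R$ is \emph{tame} if $R_\p$ is a field for every associated prime $\p$ with $\dim R/\p\le1$.
\end{definition}

Reduced algebras and algebras of depth at least two are tame. A tame local algebra other than $F$ has positive depth.

Let $R$ be tame of positive depth. Its associated primes $\p_1,\dots,\p_m$ of dimension one are minimal; we call them \emph{branches}. Let $O_i=F[[x_i]]$ be the normalization of $R/\p_i$, and write $h|_i$ for the image of $h\in R$ in $O_i$. Put $K_i=F((x_i))$, $O=\prod O_i$ and $K=\prod K_i$.

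The branches are isolated points of $\Spec R_f$. Therefore
$$R_f=K\times R'_f,\qquad R'=R/J,\quad J=R\cap K,$$
where all associated primes of $R'$ have dimension at least two. The ideal $J$ is an open subspace of $O$. Let $\Omega_K=\prod K_i\,dx_i$ and $\Omega_O=\prod O_i\,dx_i$, and let $\Res$ be the sum of the residues. The dual space of $K/J$ is
$$J^\perp=\{\eta\in\Omega_K:\ \Res(J\eta)=0\}\supset\Omega_O.$$
A \emph{vector field} is a tuple $v=(s_i\partial_i)$, where $s_i\in K_i$ and $\partial_i=d/dx_i$.

\begin{lemma}\label{field}
Every $R$-linear map $\theta:R^*\to R_f/R$ takes values in $K/J$. There is a unique vector field $v$ such that
\begin{equation}\label{key}
\langle v,J^\perp\rangle\subset J,\qquad \Res(\theta(\lambda)\eta)=\lambda(\langle v,\eta\rangle)\quad(\lambda\in R^*,\ \eta\in J^\perp),
\end{equation}
and $v$ determines $\theta$.
\end{lemma}

\begin{proof}
The image $M$ of $R^*$ in $R'_f/R'$ is $\m$-torsion, so it lies in $H^1_\m(R')$. Grothendieck's finiteness theorem \cite[9.5.2]{BS} says that $H^j_\m(R')$ is finitely generated if $j<\operatorname{depth}R'_\p+\dim R/\p$ for all nonmaximal $\p$. This condition holds for $j=1$, so $M$ is finitely generated. Since $f$ is a nonzerodivisor, $fR^*=R^*$. Thus $fM=M$, and $M=0$ by Nakayama's lemma.

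The transpose of $\theta:R^*\to K/J$ is an $R$-linear map $J^\perp\to R$. After inverting $f$ it becomes an $R_f$-linear map $\Omega_K\to R_f$. Such a map is contraction with a vector field, and takes values in $K$.
\end{proof}

For $\eta\in\Omega_O$ the residue in \eqref{key} may be computed from the $K$-component of any representative of $\theta(\lambda)$, and these $\eta$ suffice to find $v$. We speak of the vector field of $\delta$, or of $A$.

We use \cite[Theorem 2.10]{MSZ} in the following form, stated in the introduction of \cite{AMSZ}. If $s\in F[[y]]$ is nonzero, $p\in(\g\otimes\g)[[x,y]]$, and $s(y)\Omega/(x-y)+p$ solves $\CYB=0$, then $s$ has order at most two; if the order is two, the coefficient of $y^3$ in $s$ vanishes.

\begin{lemma}\label{branch}
Let $v=(v_i)$ be the vector field of $\delta$. In a suitable coordinate $x_i$, each $v_i$ is one of
$$0,\qquad\partial_i,\qquad c_ix_i\partial_i\ \ (c_i\in F^\times),\qquad x_i^2\partial_i.$$
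Moreover $v(h)=\mu(\bar h\rho)$ for $h\in R$, where $\mu:R^{(2)}\to R$ is multiplication.
\end{lemma}

\begin{proof}
Apply $R\to O_i$ to both factors of $\rho$, and call the result $\rho_i(x,y)\in F((x))[[y]]$. In \eqref{key} take $\eta=x_i^jdx_i$, $j\ge0$, and let $\lambda(h)$ be a coefficient of $h|_i$. We get $\Res_x x^j\rho_i(x,y)\,dx=y^js_i(y)$. Hence
$$\rho_i(x,y)-\frac{s_i(y)}{x-y}\in F[[x,y]].$$
The image of $r$ solves $\CYB=0$, so the quoted theorem applies to $s_i$. In order two it says that $dx_i/s_i$ has no residue, hence equals $-d(1/x_i)$ in a new coordinate. The normal forms in orders zero and one are standard.

The formula for $v(h)$ holds on $K_i$ by the last display. On $R'$ both sides vanish, because by Lemma \ref{field} the image of $\rho$ lies in $R'^{(2)}$.
\end{proof}

Now let $R$ be local. Put $O_+=\prod x_iO_i$. Call the $i$th branch \emph{free} if $x_iO_i\subset J$. This means that $R$ is the fibre product over $F$ of $F[[x_i]]$ and another local algebra.

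Let $\mathfrak b_\pm$ be opposite Borel subalgebras, and let $\mathfrak w\subset\mathfrak b_+\times\mathfrak b_-$ consist of the pairs whose Cartan components have sum zero. This is the standard Lagrangian complement to the diagonal in $\g\times\g$ with the form $(\kappa,-\kappa)$.

\begin{example}[type I]
Let $R=F[[x]]$. For $v=\partial_x$ put $A=F((x))$, $t(a)=\Res a\,dx$ and $W=x^{-1}\g[x^{-1}]$. For $v=cx\partial_x$, $c\ne0$, put $A=F((x))\times F$, embed $R$ by $h\mapsto(h,h(0))$, and put
$$t(a,b)=c^{-1}(\Res a\,dx/x-b),\qquad W=x^{-1}\g[x^{-1}]\oplus\mathfrak w.$$
\end{example}

\begin{example}[type II]
Let $R=F+O_+$ with $m=2$ be the node, and let $v=c(x_1\partial_1-x_2\partial_2)$, $c\ne0$. Put $A=K$ and
\begin{gather*}
t(a,b)=c^{-1}(\Res a\,dx_1/x_1-\Res b\,dx_2/x_2),\\
W=x_1^{-1}\g[x_1^{-1}]\oplus x_2^{-1}\g[x_2^{-1}]\oplus\mathfrak w.
\end{gather*}
\end{example}

\begin{example}[type III]
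Let $S$ be a nonempty set of free branches, and let $v=\sum_{i\in S}x_i^2\partial_i$. Then $R=R_0\oplus\bigoplus_{i\in S}x_iO_i$, where $R_0=F+\bigcap_{i\in S}\p_i$. Let $h^0$ be the $R_0$-component of $h$, and let $\mathrm{ev}\in R_0^*$ be evaluation at the closed point. Define $A$, the embedding of $R$, and $t$ by
\begin{gather*}
A=\prod_{i\in S}K_i\times(R_0\ltimes R_0^*),\qquad
h\mapsto\Big((h|_i)_{i\in S},\ h^0+\sum_{i\in S}(h|_i)'(0)\,\mathrm{ev}\Big),\\
t((b_i),u+\lambda)=\sum_{i\in S}\Res b_i\,dx_i/x_i^2-\lambda(1).
\end{gather*}
The subalgebra $N=\prod_{i\in S}F[x_i^{-1}]\times R_0^*$ is isotropic and complementary to $R$, and $t$ identifies it with $R^*$. Put $W=\g\otimes N$. For $R=F[[x]]$ this is the extension $A(2,0)$ of \cite{MSZ}.
\end{example}

\begin{example}[type IV]
Let $R$ be the elliptic $m$-fold point \cite{Sm},
$$E_m=F+\Big\{h\in O_+:\ \sum_{i=1}^m(h|_i)'(0)=0\Big\},\qquad m\ge1,$$
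and let $v=\sum_{i=1}^m x_i^2\partial_i$. Put $A=K$ and $t((b_i))=\sum\Res b_i\,dx_i/x_i^2$. This is a trace extension, since $O^\perp=O_+^2$ and $E_m/O_+^2$ is isotropic of half dimension in $O/O_+^2$.
\end{example}

In each example the vector field of $A$ is $v$. Indeed, let $v_i\neq0$ and $\eta\in O_i\,dx_i$. Then $\langle v,\eta\rangle\in R$ lies in the factor $K_i$ of $A$, and $t(a\langle v,\eta\rangle)=\Res a\eta$ for $a\in A$. If $v_i=0$, the image of $A$ in $K_i$ lies in $O_i$.

Our main result is the following.

\begin{theorem}\label{main}
Let $R\ne F$ be a tame complete local algebra.
\begin{enumerate}[(i)]
\item Two Lie bialgebra structures on $\g\otimes R$ have isomorphic doubles if and only if they have the same vector field.
\item Every nontrivial double is isomorphic to $\g\otimes A$, where $A$ is of type I, II, III or IV for a suitable choice of the coordinates $x_i$.
\item Extensions of types I, II and III give doubles for every $\g$. An extension of type IV gives a double if and only if $\g\cong\sln$ for some $n\ge2$.
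\end{enumerate}
\end{theorem}

\begin{proposition}\label{list}
A nonzero vector field of a Lie bialgebra structure is of type I, II, III or IV.
\end{proposition}

\begin{proof}
Choose coordinates as in Lemma \ref{branch}, and let $n_i$ be the order of $v_i$. Since $R$ is local, $J\subset F+O_+$. So $J^\perp$ contains $\Omega_O$ and the forms $dx_i/x_i-dx_j/x_j$. We apply \eqref{key} to these forms.

\emph{Case 1: $R'\ne0$, or some $v_j$ is zero.} If $R'\ne0$, then $J\subset O_+$ and $J^\perp$ contains every $dx_i/x_i$. In both situations we obtain $x_i^{n_i-1}O_i\subset J$ whenever $v_i\ne0$. Elements of $R\cap K_i$ are not units of $R$, so they lie in $x_iO_i$. Hence $n_i=2$ and the branch is free. This is type III.

\emph{Case 2: $R=J$ and all $v_i$ are nonzero.} Then $R\supset\prod x_i^{n_i}O_i$. If $m=1$, either $R=F[[x]]$, which gives type I or III, or $n_1=2$ and $R=E_1$.

Let $m\ge2$. The elements $s_i/x_i-s_j/x_j$ lie in $R\subset F+O_+$, so all $n_i\ge1$. If some $n_i=1$, equality of the constant terms on all branches forces $m=2$, $n_1=n_2=1$ and $c_1=-c_2$. Then $R=F+O_+$, and we have type II. Otherwise all $n_i=2$, and $R$ contains $O_+^2$ and all $x_i-x_j$. Thus $E_m\subset R\subset F+O_+$, and we have type IV or III.
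\end{proof}

\subsection*{Lagrangian subalgebras and curves of genus one}

By rigidity of semisimple Lie algebras, a vector bundle of Lie algebras with nondegenerate Killing form is locally trivial in the \'etale topology. We call it a \emph{$\g$-bundle} if its fibres are of the type of $\g$, and \emph{acyclic} if all its cohomology vanishes. The next lemma adapts the method of \cite{A1,AMSZ} to several branches.

\begin{lemma}\label{curve}
Let $R\subset O$ be an open subalgebra, and let $\omega\in\Omega_K$ be nonzero in every factor. Suppose that $K$ with $t(a)=\Res a\omega$ is a trace extension of $R$, and that $W$ is a Lagrangian complement to $L$ in $\g\otimes K$. Put $B=\{b\in K:bW\subset W\}$.

Then there are a smooth projective curve $C$, possibly disconnected, and points $q_1,\dots,q_m\in C$ with completed function fields $K_1,\dots,K_m$, such that $C^0=C\setminus\{q_1,\dots,q_m\}$ is affine and the following hold.
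\begin{enumerate}[(i)]
\item $\cO(C^0)$ is the normalization of $B$, and $\dim K/(B+O)<\infty$.
\item $\omega$ is the expansion of a rational form on $C$ with no zeros on $C^0$.
\item If $\omega$ has no poles on $C^0$, then the curve $Y$ obtained from $C$ by replacing $O$ with $R$ carries an acyclic $\g$-bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix algebra $\End\g$ has a multilinear central polynomial \cite{R}, and by Burnside's theorem it is spanned by nonempty products of operators $\ad a$. So there is a multilinear associative polynomial $P$ such that $P(\ad a^1,\dots,\ad a^k)$ is always a scalar, and equals $1$ for some choice of $a^1,\dots,a^k\in\g$.

Fix this choice, an index $i$, and integers $N_j\ge1$. Take $w^j\in W$ with $w^j\equiv a^jx_i^{-N_j}$ modulo $\g\otimes O$. Then $P(\ad w^1,\dots,\ad w^k)$ is an element of $B$. It has a pole of order $\sum N_j$ in $K_i$ and no pole in the other factors. Hence $B+O$ has finite codimension in $K$.

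Choose $w\in W$ with a simple pole in every factor. The map $b\mapsto bw$ embeds $B\cap O$ into the space of elements of $W$ with at most simple poles. This space is finite dimensional, so $\dim B\cap O<\infty$.

Choose $z\in B$ with a pole in every factor. Then $K$ is finite dimensional over $F((z^{-1}))$, and $B\subset K$ and $W\subset\g\otimes K$ are discrete cocompact $F[z]$-submodules. Such a submodule is generated by a basis over $F((z^{-1}))$. Thus $B$ is a reduced finite $F[z]$-algebra with $B\otimes_{F[z]}F((z^{-1}))=K$. Let $C$ be the smooth projective model of $\Spec B$, and let the $q_i$ be the poles of $z$. This proves (i).

Put $\tilde B=\cO(C^0)$ and $M=\tilde BW$. Then $M$ is a Lie algebra and a finitely generated projective module over $\tilde B$, and $M\otimes_{\tilde B}K=\g\otimes K$. Its Killing form is $\kappa$, so $\kappa(M,M)\subset\tilde B$. If $\eta$ is a regular form on $C^0$, the residue theorem gives
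\begin{equation}\label{incl}
(\eta/\omega)M\subset M^\perp\subset W^\perp=W\subset M.
\end{equation}
Taking the trace of this endomorphism of $M$ shows that $\eta/\omega\in\tilde B$. Since $\eta$ is arbitrary, (ii) follows.

In case (iii) we may take $\eta=\omega$ in \eqref{incl}, so $W=M=M^\perp$. The $\tilde B$-lattice dual to $M$ under $\kappa$ lies in $M^\perp$, and hence equals $M$. So $M$ defines a $\g$-bundle on $C^0$. Gluing it to $\g\otimes R$ along $\g\otimes K$ gives a $\g$-bundle on $Y$ with $H^0=W\cap L=0$ and $H^1=(\g\otimes K)/(W+L)=0$.
\end{proof}

Let $Y_m$ be the union of $m$ projective lines with coordinates $x_i$, glued at the points $x_i=0$ into the singularity $E_m$. By a \emph{minimal genus one curve} we mean a smooth projective curve of genus one, a cycle of $m\ge1$ projective lines, or some $Y_m$. These curves are Gorenstein with trivial dualizing sheaf. For $Y_m$ that sheaf is generated by $(dx_i/x_i^2)$.

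\begin{proposition}\label{typeA}
A minimal genus one curve $Y$ carries an acyclic $\g$-bundle if and only if $\g\cong\sln$ for some $n$. Given a smooth point $p\in Y$, the bundle can be chosen trivial on every affine open subset of $Y\setminus\{p\}$.
\end{proposition}

\begin{proof}
As in \cite{At}, we construct bundles $\cE_k$ of rank $k$ with $h^0(\cE_k)=1$, $h^1(\cE_k)=0$ and $\End\cE_k=F$, starting from $\cE_1=\cO(p)$. By Serre duality, $\Hom(\cE_k,\cO)=0$, and there is a nonsplit extension
$$0\to\cO\to\cE_{k+1}\to\cE_k\to0$$
whose connecting map $H^0(\cE_k)\to H^1(\cO)$ is bijective. So $H^0(\cE_{k+1})=H^0(\cO)$ and $H^1(\cE_{k+1})=0$.

After subtracting a scalar, an endomorphism of $\cE_{k+1}$ kills $\cO$ and gives a map $\cE_k\to\cE_{k+1}$. Its projection to $\cE_k$ is a scalar, which is zero because the extension does not split. So the map lands in $\cO$, and is zero. This completes the induction.

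The self-dual bundle $\mathfrak{sl}(\cE_n)$ has no sections, so it is acyclic. On an affine open set not containing $p$ all the extensions split, and $\cE_n$ is trivial.

For the converse we first reduce to smooth $Y$. Cycles are smoothable because they are nodal. For $Y_m$, take a reduced divisor $P$ of degree $m$ on an elliptic curve. Let $S=\bigoplus_{k\ge0}H^0(\cO(kP))$, and let $\zeta\in S_1$ be the function $1$. By Riemann--Roch and the residue theorem, $S/\zeta S$ is the graded algebra $E_m\cap\prod F[x_i]$. So the flat family $\operatorname{Proj}S[w,s]/(\zeta-sw)$ over the $s$-line, where $\deg w=1$, smooths $Y_m$.

Take a smoothing of $Y$ over $F[[s]]$. An acyclic $\g$-bundle $\cA$ on $Y$ extends to every infinitesimal neighbourhood of $Y$, because the obstructions lie in $H^2(Y,\cA)=0$. By Grothendieck's existence theorem it extends, with its bracket, to the family. By semicontinuity it is acyclic on the geometric generic fibre. After extending $F$ we may thus assume that $Y$ is smooth.

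Every indecomposable summand of $\cA$ is acyclic, hence of degree zero. By Atiyah's classification \cite{At}, $\cA=\bigoplus\cA_\ell$, where $\ell$ runs over finitely many nonzero elements of $\operatorname{Pic}^0Y$ and $\cA_\ell$ is an iterated extension of copies of $\ell$. There are no nonzero maps between distinct line bundles of degree zero, so $[\cA_\ell,\cA_{\ell'}]\subset\cA_{\ell+\ell'}$. Thus a fibre $\g$ is graded by the subgroup $\Gamma$ generated by these $\ell$, and $\g_0=0$.

A homomorphism $\Gamma\to\mathbb Z$ defines a derivation of $\g$ of degree zero. This derivation lies in $\ad\g_0=0$, so $\Gamma$ is finite. As a finite subgroup of an elliptic curve, $\Gamma$ is generated by two elements, and so is its character group. Therefore $\g$ has two commuting automorphisms of finite order with no common nonzero fixed vector. Belavin and Drinfeld \cite{BD} proved that a simple Lie algebra with such a pair is $\sln$. Their result is over $\mathbb C$, which suffices because the pair is defined over a finitely generated field.
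\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{main}}

\begin{proof}
Part (i) follows from Proposition \ref{theta} and Lemma \ref{field}. Together with Proposition \ref{list} they also give (ii). For types I--III, Lagrangian complements $W$ are given in the examples.

Let $A$ be of type IV. For $\g=\sln$, take an acyclic $\g$-bundle $\cA$ on $Y_m$ and trivialize it near the singular point $q$. Then $W=\Gamma(Y_m\setminus\{q\},\cA)$ is complementary to $L$ by acyclicity, and isotropic by the residue theorem.

Conversely, let $W$ be a Lagrangian complement, and apply Lemma \ref{curve}. The form $\omega$ has no zeros and has a double pole at every $q_i$. A canonical divisor has degree at least $-2$. So each component of $C$ is a projective line which contains exactly one $q_i$ and no other pole of $\omega$. The coordinate $\tilde x_i$ on this line with $\omega=d\tilde x_i/\tilde x_i^2$ agrees with $x_i$ to first order. Hence $Y=Y_m$, and $\g\cong\sln$ by Proposition \ref{typeA}.
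\end{proof}

\begin{corollary}\label{count}
Let $R\ne F$ be a tame complete local algebra. Up to equivalence, $\g\otimes R$ has three nontrivial doubles if $R$ is $F[[x]]$ or the node. If $R\cong E_m$, it has one for $\g\cong\sln$ and none for other $\g$. In all remaining cases their number is the number of free branches.
\end{corollary}

\begin{proof}
Rescaling the form removes the constant $c$ in types I and II. Permutations of free branches and changes of their coordinates extend to automorphisms of $R$, so a double of type III is determined up to equivalence by $|S|$. Any two coordinate systems that present $R$ as $E_m$ differ by an automorphism of $R$, and $E_m$ has no free branch. The classes so obtained are distinct, since the multiset of orders of the $v_i$ is invariant under equivalence.
\end{proof}

\section{Non-reduced case}

We begin with a class of algebras for which there is still a complete answer.

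\begin{theorem}\label{gor}
Let $R$ be a finite dimensional local Gorenstein algebra, and let $\tau:R\to F$ be a functional such that $\tau(hu)$ is nondegenerate. For $c\in R$ put
$$A_c=R[\zeta]/(\zeta^2-c),\qquad t(h+u\zeta)=\tau(u).$$
The doubles of $\g\otimes R$ are exactly the algebras $\g\otimes A_c$, and these are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Identify $R^*$ with $R$ by $\tau$. An element of $R^{\otimes k}$ killed by all $h_i-h_j$ is then a multilinear form $\tau(c\,u^1\cdots u^k)$ with $c\in R$. In particular it is symmetric.

In Lemma \ref{cocycle} the tensor $a^\circ$ is symmetric, so $\gamma'(h)$ is skew-symmetric. By \eqref{rel} it is also symmetric, so $\gamma'=0$. The cocycle identity and \eqref{rel} now give $\gamma(hu)=h_1\gamma(u)+u_2\gamma(h)$. Hence $\bar h\mapsto\gamma(h)$ defines a module map from the kernel of $R\otimes R\to R$ to $R\otimes R$. This ring is self-injective, so $\gamma(h)=\bar h\rho$ with $\rho\in R\otimes R$. Thus $\delta=\partial r$ with $r\in L\otimes L$, and we may take $r$ skew-symmetric.

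By \eqref{bracket}, $V=\{w-r(w):w\in L^*\}$ is an isotropic $L$-submodule of $D$ complementary to $L$. Consequently $[V,V]\subset L$, and this bracket is given by an invariant $\varphi\in\Lambda^3L$. Invariance gives
$$\big((h_1-h_3)a_1+(h_2-h_3)a_2\big)\varphi=0.$$
Apply $a_1$, respectively $a_2$, and sum over an orthonormal basis of $\g$. On $\g$-invariant tensors $\sum a_1^2=\sum a_2^2=1$ and $\sum a_1a_2=-\frac12$. The two resulting equations show that $h_1-h_3$ and $h_2-h_3$ kill $\varphi$. So $\varphi$ is the product of the Cartan $3$-form of $\g$ and a form $\tau(c\,u^1u^2u^3)$. This means that $D\cong\g\otimes A_c$.

An isomorphism $\g\otimes A_c\to\g\otimes A_{c'}$ is $\g$-linear, so it comes from a trace-preserving isomorphism of $R$-algebras. This sends $\zeta$ to $\zeta+e$ with $e\in R$. Squaring gives $e=0$ and $c=c'$.

It remains to find Lagrangian complements. If $c$ is a unit, then $A_c\cong R\times R$ and $\mathfrak w\otimes R$ is one. Let $c\in\m$, and let $\mathfrak n$ be the nilradical of a Borel subalgebra $\mathfrak b$. The Borel subgroup has an open orbit in $\mathfrak n^*=\g/\mathfrak b$ \cite[Theorem 2.8]{K}. So there is $\xi\in\g$ with $\mathfrak b+[\mathfrak b,\xi]=\g$. Passing to orthogonal complements, we see that $a,[\xi,a]\in\mathfrak n$ implies $a=0$.

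Put $\phi=\exp(\zeta\ad\xi)$ and $I=\phi(\mathfrak n\otimes A_c)$. If $I\cap L\ne0$, it contains an element $az$ with $a\neq0$, where $z$ spans the socle of $R$. But $\phi^{-1}(az)=az-[\xi,a]z\zeta\notin\mathfrak n\otimes A_c$. So $I\cap L=0$, and the isotropic subspace $I$ extends to an isotropic subspace $W$ complementary to $L$. Since $W\subset I^\perp=\phi(\mathfrak b\otimes A_c)$, we have $[W,W]\subset I\subset W$.
\end{proof}

\begin{theorem}\label{all}
Let $R\ne F$ be any complete local algebra.
\begin{enumerate}[(i)]
\item $\g\otimes R$ has a nontrivial double if and only if $R$ is not tame, or $R$ is tame and has a free branch, or $R\cong E_m$ and $\g\cong\sln$.
\item If $R$ has positive depth, the number of doubles up to equivalence is finite if and only if $R$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{count} we may assume that $R$ is not tame.

\emph{Case 1: $R$ has depth zero.} Choose $0\ne z\in\m$ with $\m z=0$. On the $R$-module $A=R\oplus R^*$ put
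$$\lambda\lambda'=\lambda(z)\lambda'(z)z,\qquad t(h+\lambda)=\lambda(1).$$
This product is $R$-bilinear, and $(\lambda\lambda')\lambda''=\lambda(z)\lambda'(z)\lambda''(z)\,\mathrm{ev}$ is symmetric. So $A$ is a trace extension.

The subalgebra $B=F\oplus Fz\oplus R^*$ satisfies $B+R=A$ and contains $B^\perp$ as an ideal. The quotient $B/B^\perp$ is the extension $A_z$ of the Gorenstein algebra $F\oplus Fz=B\cap R$. By Theorem \ref{gor}, $\g\otimes B/B^\perp$ contains a Lagrangian complement. Its preimage in $\g\otimes B$ is a Lagrangian complement to $L$.

If this double were trivial, $A$ would contain a square-zero ideal $\{\lambda+\sigma(\lambda)\}$ with $\sigma\in\Hom_R(R^*,R)$. Then
$$\sigma(\lambda)\lambda=0,\qquad \sigma(\lambda)^2=-\lambda(z)^2z.$$
Applying $\sigma$ to the first equation contradicts the second when $\lambda(z)\neq0$.

\emph{Case 2: $R$ has positive depth.} There is an associated prime $\p$ of dimension one such that $R_\p$ is not a field. Let $z\in R$ have annihilator $\p$. It is not a unit in $R_\p$, so $z\in\p$ and $z^2=0$. Identify $Rz$ with $R/\p\subset F[[x]]$. For large $k$ we have $x^kF[[x]]\subset R/\p$, and we put
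$$\gamma_k(h)=z_1z_2\,(xy)^k\,\frac{h(x)-h(y)}{x-y}\in R^{(2)}.$$
Since $\bar h\gamma_k(f)=\bar f\gamma_k(h)$, the element $\rho_k=\gamma_k(f)/\bar f$ is admissible. It is skew-symmetric. Every term of $\CYB(\rho_k\Omega)$ contains some $z_i^2$ and so vanishes. Thus $\rho_k\Omega$ defines a Lie bialgebra structure, with
$$\theta_k(\lambda)=\sum_{j\ge0}\lambda(zx^{k+j})\,zx^{k-j-1}\ \bmod R.$$
These sums have unbounded pole order as $\lambda$ varies, while $R\cap(Rz)_f$ is finitely generated. So $\theta_k\ne0$.

For $\theta\neq0$, the largest $j$ such that $\theta$ vanishes on $(R/\m^j)^*$ is finite and is invariant under equivalence. For $\theta_k$ it tends to infinity with $k$, because $zx^kF[[x]]\subset\m^j$ for large $k$. Hence there are infinitely many inequivalent doubles.
\end{proof}

We now show that, without tameness, the question of which trace extensions give doubles contains every system of polynomial equations.

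\begin{theorem}\label{univ}
Let $q=(q_1,\dots,q_s)$ be a system of polynomials of degree at most $e$ in $n$ variables.
\begin{enumerate}[(i)]
\item There are a finite dimensional local algebra $R$ with $\m^3=0$ and a trace extension $A_q$ of $R$ such that $\g\otimes A_q$ is a double if and only if $q$ has a zero in $F^n$. The algebra $R$, the vector space $A_q$ and its trace depend only on $\dim\g$, $n$, $s$ and $e$. The structure constants of $A_q$ are affine functions of the coefficients of $q$. For fixed $\g$ and $e$, $\dim A_q$ is polynomial in $n+s$.
\item There are a one-dimensional Gorenstein complete local algebra $\tilde R_q$, with reduced quotient $F[[x]]$, and a trace extension $\tilde A_q$ of it, such that $\g\otimes\tilde A_q$ is a double if and only if $q$ has a zero in $F^n$.
\end{enumerate}
\end{theorem}

Put $d=\dim\g$ and $N=\max(e,d^2+1)$. Let $P_i$ be the space of polynomials of degree at most $i$ in $n$ variables.

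\begin{lemma}\label{matrix}
Let $u\mapsto\psi_u$ be a linear map $P_N\to\End\g$ with $\psi_1=1$. Suppose that
\begin{align*}
[\psi_ua,\psi_{u'}b]+[\psi_{u'}a,\psi_ub]&=[a,\psi_{uu'}b]+[\psi_{uu'}a,b],\\
[a,\psi_{q_j}b]+[\psi_{q_j}a,b]&=0
\end{align*}
for all $a,b\in\g$, all $j$, and all monomials $u,u'$ with $uu'\in P_N$. Then $q$ has a zero.
\end{lemma}

\begin{proof}
Suppose that $\chi\in\End\g$ satisfies $[a,\chi b]+[\chi a,b]=0$. Then $\kappa([\chi a,b],c)$ is symmetric in $a,b$ and skew-symmetric in $b,c$. So it vanishes, and $\chi=0$. Therefore the kernel $I$ of $\psi$ contains all $q_j$ and satisfies $(I\cap P_i)P_{N-i}\subset I$.

The space $V=P_N/I$ is nonzero and has dimension at most $d^2$. So for some $i\le N-2$, the spaces $P_i$ and $P_{i+1}$ have the same image in $V$. Multiplying by the variables, we see by induction that this image is all of $V$.

Multiplication by each variable, defined on representatives in $P_{N-1}$, is thus a well-defined operator on $V$. These operators commute, as one sees on representatives in $P_{N-2}$. The class of $1$ is a cyclic vector killed by all $q_j$, so the $q_j$ act as zero. A common eigenvector gives a zero of $q$.
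\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
(i) Put $Y=P_N^*$ and $Y_0=\{y\in Y:y(1)=0\}$. Let $Q:Y\times Y\to Z$ be the symmetric bilinear map whose coordinates are
\begin{gather*}
y(u)y'(u')+y(u')y'(u)-y(1)y'(uu')-y(uu')y'(1),\\
y(1)y'(q_j)+y(q_j)y'(1),
\end{gather*}
with $u,u',j$ as in Lemma \ref{matrix}. Let $k=d+d^2\dim Y+1$.

Consider the graded algebra $B=F\oplus Y^k\oplus Z^k$, in degrees $0,1,2$, with the product $Y^k\times Y^k\to Z^k$ given by $Q$ in each of the $k$ blocks. It contains the subalgebra $B_0=F\oplus Y_0^k\oplus Z^k$. Put
$$A_q=B\ltimes B^*,\qquad t(b+\lambda)=\lambda(1),\qquad R=B_0\oplus B_0^\perp,$$
where $B_0^\perp\subset B^*$ is the annihilator. Then $A_q$ is a trace extension of $R$. The radical of $B_0$ kills $B_0^\perp$, and the restriction of $Q$ to $Y_0\times Y_0$ does not involve $q$. So $\m^3=0$ and $R$ is independent of $q$. The assertions about structure constants and dimension are clear.

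Suppose that $q$ has a zero, and let $y\in Y$ be evaluation at it. Then $y(1)=1$ and $Q(y,y)=0$. So $B_1=(Fy)^k$ is a subalgebra of $B$ complementary to $B_0$, and $\g\otimes(B_1\oplus B_1^\perp)$ is a Lagrangian complement to $L$.

Conversely, let $W$ be a Lagrangian complement. Grade $A_q$ by giving $(Z^*)^k$, $(Y^*)^k$ and the dual of $F$ the degrees $1$, $2$ and $3$. The elements of $W$ with no component of degree zero form a subspace of codimension at most $d$ in $W$. Let
$$U\subset\g\otimes Y^k\oplus\g\otimes(Z^*)^k$$
be the space of their components of degree one. Since $W$ is an isotropic subalgebra and $A_q$ vanishes in degrees above three, $([U,U]\,|\,U)=0$.

Let $\sigma:\g\otimes A_q\to\g^k\oplus\g\otimes(Z^*)^k$ take the component of degree one and apply $y\mapsto y(1)$ in each block. This map is onto and kills $L$, so its restriction to $W$ is onto. Hence $\sigma(U)$ has codimension at most $d$.

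Put $U'=U\cap(\g\otimes Y^k)$. Then $\sigma(U')$ has codimension at most $d$ in $\g^k$. The space $[U',U']\subset\g\otimes Z^k$ is orthogonal to the projection of $U$ to $\g\otimes(Z^*)^k$, so its dimension is at most $d$. Therefore it projects injectively to some set of at most $d$ blocks. Let $U''\subset U'$ consist of the elements which vanish in those blocks. Then $[U'',U'']=0$.

The codimension of $\sigma(U'')$ in $\g^k$ is at most $d+d^2\dim Y<k$. So $\sigma(U'')$ projects onto at least one of the $k$ factors $\g$. Choose a linear section $\g\to U''$ of this projection, and keep only the corresponding block. We obtain a linear map $\g\to\g\otimes Y$ with commuting values. Viewed as a map $P_N\to\End\g$, it satisfies the hypotheses of Lemma \ref{matrix}. Hence $q$ has a zero.

(ii) Put
$$\tilde A_q=A_q((x)),\qquad \tilde t\Big(\sum b_ix^i\Big)=t(b_0),\qquad \tilde R_q=R+xA_q[[x]].$$
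This is a trace extension. The algebra $\tilde R_q$ is finite and free over $F[[x]]$, with reduced quotient $F[[x]]$. It is Gorenstein because its first local cohomology $\tilde A_q/\tilde R_q$ is isomorphic to $\tilde R_q^*$.

A Lagrangian complement $W$ in $\g\otimes A_q$ gives the Lagrangian complement $W\oplus x^{-1}(\g\otimes A_q)[x^{-1}]$. Conversely, let $\tilde W$ be a Lagrangian complement in $\g\otimes\tilde A_q$. Then $\tilde W\cap(\g\otimes A_q)[[x]]$ is complementary to $\g\otimes\tilde R_q$ in $(\g\otimes A_q)[[x]]$. Its image at $x=0$ is a Lagrangian complement in $\g\otimes A_q$.
\end{proof}

\begin{corollary}
Fix $\g$. For every constructible set $\Sigma\subset F^p$ there is a polynomial family $(A_c)_{c\in F^p}$ of trace extensions of one finite dimensional local algebra such that $\g\otimes A_c$ is a double exactly when $c\in\Sigma$. Deciding whether a finite dimensional trace extension with rational structure constants gives a double is NP-hard.
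\end{corollary}

\begin{proof}
A constructible set is the projection of a closed subset of some $F^p\times F^n$; apply Theorem \ref{univ} to its equations. Boolean satisfiability reduces in polynomial time to the solvability of quadratic systems with integer coefficients, and for $e=2$ our construction takes polynomial time.
\end{proof}

\section{Classification over affine varieties}

In this section $X=\Spec R$ is reduced, connected, of finite type and of positive dimension, and tensor products are algebraic. Choose $f\in R$ nonconstant on every component. Then $R$ is flat over $F[f]$, so the $f_i-f_j$ are nonzerodivisors and Lemma \ref{rmat} applies.

Every Lie bialgebra structure $\delta=\partial(\rho\Omega+r_0)$ therefore has a vector field, namely the derivation $v(h)=\mu(\bar h\rho)$ of $R$. We call $\delta$ and $\delta'$ \emph{twist equivalent} if $\delta'-\delta=\partial s$ with $s\in\Lambda^2L$.

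\begin{theorem}\label{global}
Two Lie bialgebra structures on $\g\otimes R$ are twist equivalent if and only if their vector fields coincide. The vector fields which occur are $v=0$ and the following.
\begin{enumerate}[(a)]
\item $X$ is open and dense in a chain of $m\ge1$ projective lines, where $x_i=\infty$ is glued to $x_{i+1}=0$ in a node, and $v=cx_i\partial_i$ on every line, with $c\ne0$.
\item Every component on which $v\ne0$ is an open subset of a projective line, on which $v=x^2\partial_x$. It meets the rest of $X$ at most in the point $x=0$, and is then a free branch at that point.
\item $\g\cong\sln$, $X$ is a dense open subset of a minimal genus one curve $Y$ containing all singular points of $Y$, and $v^{-1}$ generates the dualizing sheaf of $Y$.
\end{enumerate}
\end{theorem}

For $X=\mathbb A^1$ these are the vector fields of degree at most two, in agreement with \cite{MSZ}.

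Let $\hat R$ be the completion of $R$ along a finite set of closed points. It is reduced, hence tame. By flatness $r$ defines a Lie bialgebra structure on $\g\otimes\hat R$. By Lemma \ref{branch} the vector field of that structure is the expansion of $v$.

\begin{lemma}\label{infinity}
A component $X_i$ on which $v\ne0$ is a curve, and $v$ is regular on its smooth projective model $C_i$.
\end{lemma}

\begin{proof}
Complete at a smooth point $q$ of $X$ on $X_i$ with $v(q)\ne0$. By Theorem \ref{main}, $\hat R=F[[x]]$, and the double is $\g((x))$ with $\omega=v^{-1}$. The identification is the map $\pi$ of Proposition \ref{theta}. So the Lagrangian complement $W$ is spanned by the components of the Taylor coefficients of $r$ at $q$ in the second variable.

On $C_i\times C_i$ the polar divisor of $r$ lies on the diagonal and on finitely many fibres, none of them over $q$. Hence $W$ consists of rational functions whose poles outside $q$ are bounded by a fixed divisor. If $b\in B$ and $0\ne w\in W$, all $b^jw$ satisfy this bound. Thus $B\subset\cO(C_i\setminus\{q\})$, with finite codimension by Lemma \ref{curve}(i). Therefore $C=C_i$, and $v^{-1}$ has no zeros by Lemma \ref{curve}(ii).
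\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Twisting does not change $\rho$ modulo $R\otimes R$, so it preserves $v$. Conversely, let $v=v'$. By Lemma \ref{field}, $\rho-\rho'$ lies in $\hat R^{(2)}$ for the completion at any closed point. It is also regular off the diagonal, by admissibility. By faithful flatness it lies in $R\otimes R$, so $r-r'\in\Lambda^2L$.

\emph{Necessity.} Let $v\ne0$ on $X_i$. By Lemma \ref{infinity}, either $C_i$ has genus one and $v$ has no zeros, or $C_i=\mathbb P^1$ and $v$ is $cx\partial_x$ or $x^2\partial_x$. Apply Theorem \ref{main} at each point of $X_i$.

If $C_i$ has genus one, then $X$ is smooth along $X_i$, so $X=X_i$. Lemma \ref{curve}(iii), applied at the point $q$ above, and Proposition \ref{typeA} give (c).

If $v=x^2\partial_x$, the only possible singular point of $X$ on $X_i$ is $x=0$. If it is of type IV, then $\g\cong\sln$ and all components through it are of the same kind. They exhaust $X$, and we have (c) with $Y=Y_m$. Otherwise $X_i$ is as in (b).

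If $v=cx\partial_x$, the singular points of $X$ on $X_i$ are nodes at $0$ or $\infty$, and $v$ has the opposite eigenvalue on the other branch. By connectedness, either (a) holds, or $X$ is open in a cycle $Y$ and contains all its nodes.

In the latter case complete along all the nodes. By Proposition \ref{theta} the double is $\g\otimes K$, a product of doubles of type II. The complement $W$ consists of expansions of rational functions on $X$, as one sees by choosing $f\in R$ to vanish at the nodes. Hence so does $B$, and every idempotent of its ring of fractions is constant on each component of $X$. So in Lemma \ref{curve} the two branches belonging to one component of $X$ lie on the same component of $C$. There $\omega$ has two simple poles and no zeros, so this component is a line with no further poles. Thus the cycle $Y$ carries an acyclic $\g$-bundle, and (c) holds.

\emph{Existence.} Let $r_{DJ}$ be the Drinfeld--Jimbo solution with symmetric part $\Omega/2$, and put $r_*=r_{DJ}-\Omega/2$. Invariance of $\Omega$ gives
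\begin{equation}\label{scalar}
\CYB(\rho\Omega+cr_*)=\big(\rho_{12}\rho_{13}-\rho_{12}\rho_{23}+\rho_{13}\rho_{23}-c^2/4\big)[\Omega_{12},\Omega_{13}].
\end{equation}

In case (a) take $r=\rho\Omega+cr_*$, where
$$\rho=\frac c2\,\frac{x+y}{x-y}\ \text{ on }X_i\times X_i,\qquad \rho=\frac c2\operatorname{sgn}(i-j)\ \text{ on }X_i\times X_j,\ i\ne j.$$
The functions $\bar h\rho$ are regular on each $X_i\times X_j$ and agree at the nodes in each variable. So $\rho$ is admissible. The right side of \eqref{scalar} vanishes for three points on one line, by direct computation. The other cases follow by replacing $x_i$ with $\epsilon^{-i}x_i$ and letting $\epsilon\to0$.

In case (b) take $r=\rho\Omega$, with $\rho=xy/(x-y)$ on $X_i\times X_i$ if $v\ne0$ on $X_i$, and $\rho=0$ on all other components of $X\times X$. On $X_i\times X_i$ the function $\bar h\rho$ is regular and vanishes for $x=0$ and for $y=0$. It extends by zero because the branch is free. So $\rho$ is admissible. Now use \eqref{scalar} with $c=0$. For three points on one such $X_i$ it vanishes since $\rho=1/(y^{-1}-x^{-1})$. In all other cases at most one $\rho_{jk}$ is nonzero.

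In case (c) we use the geometric $r$-matrix \cite{P,BG}. By Proposition \ref{typeA} there is an acyclic $\g$-bundle $\cA$ on $Y$ which is trivial on $X$. Let $\mathcal I$ be the ideal of the diagonal in $Y\times Y$. Since $Y$ is Gorenstein, duality gives an exact sequence
$$0\to\cO_{Y\times Y}\to\mathcal Hom(\mathcal I,\cO_{Y\times Y})\to\omega_Y^{-1}\to0,$$
whose last map is the residue along the diagonal over the smooth locus. Tensor it with the acyclic bundle $\cA\boxtimes\cA$. Then $v\Omega$ lifts to a unique global section $r$. On $X\times X$ this section has the form $\rho\Omega+r_0$ with $\rho$ admissible.

The sections $r+r_{21}$ and $\CYB(r)$ have at most simple poles along the diagonals, and their residues vanish because $\Omega$ is symmetric and invariant. So they are regular in codimension one on the Cohen--Macaulay schemes $Y^2$ and $Y^3$, hence everywhere. By acyclicity they are zero.

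In all three cases Lemma \ref{rmat} gives a Lie bialgebra structure with vector field $v$.
\end{proof}

\section{Remarks on quantization}

Halbout \cite{H} proved that classical twists can be quantized. By Theorem \ref{global}, two structures on $\g\otimes\cO(X)$ with the same vector field therefore have quantizations which differ by a quantum twist. We have not classified the classical twists within each class. For $R=F[[x]]$ and nontrivial doubles this is done in \cite{AMSZ}.

\end{document}
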